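# Tight Bounds for Fair Division With Externalities of Any Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the allocation of indivisible items to $n$ agents with additive externalities. Connor, Dupré la Tour, Narayan and Schierreich showed that the best worst-case guarantee is envy-freeness up to $\Theta(\sqrt n)$ items. Without externalities, one item suffices. We determine what happens in between. Suppose that each external effect of an item on an agent is, in absolute value, at most $\varepsilon\le 1$ times her own value for that item. Then the optimal guarantee is $\Theta(1+\varepsilon\sqrt n)$ items, for goods, chores and mixtures of the two.

For unrestricted externalities, we give a polynomial-time mechanism that is truthful in expectation and envy-free up to $O(\sqrt n)$ items, improving the previous truthful bound of $O(n)$. We also show that envy-freeness up to one item can fail with three agents and three items.

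## 1 Introduction

When items cannot be split, envy is often unavoidable, and one asks how many items must be disregarded to make it disappear. An allocation is *envy-free up to $c$ items* (EF-$c$) if $c$ items suffice for each pair of agents. If agents care only about their own bundles, EF1 is always attainable, both for goods [15] and for additive mixtures of goods and chores [1].

Agents may also care about what others receive. A laboratory gains a little when a neighboring group obtains an instrument, and a firm loses a little when a rival obtains a license. Aziz et al. [2] defined envy under such *externalities* by asking whether an agent would gain from swapping bundles with another, and Deligkas et al. [8] studied the resulting computational problems. Connor, Dupré la Tour, Narayan and Schierreich [6] then proved that EF-$O(\sqrt n)$ allocations always exist, and that this order is optimal.

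Their hard instances use external effects as large as the agents' own values, but their upper bound remains $O(\sqrt n)$ however small these effects are. Simply ignoring small externalities does not help, since they accumulate over a large bundle. This leaves the following question.

> *How does the best achievable guarantee depend on the strength of the externalities?*

### 1.1 Our Contribution

Call an instance *$\varepsilon$-weak* if the effect on an agent of giving an item to someone else is at most $\varepsilon$ times the effect of giving it to her, in absolute value. We prove that, for all $n$ and all $0\le\varepsilon\le1$, the optimal guarantee for $\varepsilon$-weak instances is
$$\Theta(1+\varepsilon\sqrt n).$$
This improves the bound of [6] whenever $\varepsilon=o(1)$, and it gives a constant guarantee exactly when $\varepsilon=O(1/\sqrt n)$.

Section 3 develops the tools, and Section 4 proves the upper bound. We construct a fractional allocation in which two agents whose normalized valuations are at distance $D$ are envy-free with a margin of order $D^2$. The externalities and the rounding each cost only a linear function of $D$. The difficulty is to obtain this for all $n^2$ pairs at once without losing a logarithm. We do so with a weighted spanner on the agents, and we choose the norm defining $D$ by a fixed-point argument. The proof is existential and does not give an efficient algorithm.

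Section 5 proves the matching lower bound. It also gives, for every $n\ge3$, a three-item instance with no EF1 allocation. The estimate in [6] excludes EF1 only for $n$ above $18{,}000$, and that paper asks for a small example.

Section 6 treats arbitrary additive externalities. The two mechanisms of [6] offer either an $O(\sqrt n)$ guarantee or truthfulness with an $O(n)$ guarantee. We obtain truthfulness and $O(\sqrt n)$ together. We also show that their consensus approach cannot beat $\Omega(n)$, which answers another of their questions.

### 1.2 Related Work

Besides [6], the closest work concerns allocation to groups. Manurangsi and Meka [17] proved tight multicolor discrepancy bounds, and our asymptotic lower bounds use their Hadamard construction. Dupré la Tour [9] combines envy-freeness for private valuations with balance for common ones. We borrow his initial round-robin phase. Dang et al. [7] study perturbations of the values that are hidden from the algorithm, where the worst-case envy grows with the number of items. Bu and Tao [4] obtain truthfulness from uniform assignment probabilities, as [6] and we do.

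Our rounding rests on the recent proofs of the Komlós conjecture by Guo, Fang and Lu [11, 12] and by Karingula and Lovett [14]. Lemmas 1 and 2 come from that line of work and are not new. Rounding one binary digit at a time goes back to [16]; see [3] for a version with several choices per item.

Equal budgets are a classical route to envy-freeness [13, 20], and creating an envy margin before rounding appears in [10]. Our spanner uses the density nets of [5] in a hierarchy like that of [19]. The buckets in Lemma 6 follow [18].

## 2 Preliminaries

Let $N=[n]$ be the set of agents, with $n\ge2$, and let $M$ be a set of $m$ items. An *allocation* is a partition $A=(A_1,\dots,A_n)$ of $M$. Agent $i$ obtains $V_i(j,x)\in\mathbb R$ when agent $j$ receives item $x$, and her utility is $V_i(A)=\sum_j\sum_{x\in A_j}V_i(j,x)$. Put
$$u_i(x)=V_i(i,x),\qquad v_{ij}(x)=V_i(i,x)-V_i(j,x).$$
Functions on items are extended additively to sets.

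### 2.1 Fairness and the Strength of Externalities

As observed in [6], the gain to $i$ from swapping bundles with $j$ is $v_{ij}(A_j)-v_{ij}(A_i)$. We call this her *envy* toward $j$. An allocation is *EF-$c$* if for all $i\ne j$ there is a set $S$ of at most $c$ items with $v_{ij}(A_i\setminus S)\ge v_{ij}(A_j\setminus S)$. Every family $(v_{ij})$ comes from an instance: take $V_i(i,x)=1$ and $V_i(j,x)=1-v_{ij}(x)$.

An instance is *$\varepsilon$-weak* if
$$|V_i(j,x)|\le\varepsilon\,|V_i(i,x)|\qquad\text{for all } i\ne j \text{ and } x\in M.$$
Equivalently, $v_{ij}(x)=\rho_{ij}(x)u_i(x)$ for some $\rho_{ij}(x)\in[1-\varepsilon,1+\varepsilon]$.

The case $\varepsilon=0$ is the standard model. The case $\varepsilon=1$ covers every instance with *no chores*, meaning $v_{ij}\ge0$ throughout. Indeed, subtracting $\min_jV_i(j,x)$ from each $V_i(\cdot,x)$ makes such an instance $1$-weak without changing any $v_{ij}$.

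### 2.2 Fractional Allocations

A *fractional allocation* is an array $y_{jx}\ge0$ with $\sum_jy_{jx}=1$ for every $x$. We write $f(y_j)=\sum_xf(x)y_{jx}$. An allocation $A$ *respects* $y$ if $y_{jx}>0$ whenever $x\in A_j$. Its *rounding error* on $f$ is
$$e_j(f)=f(A_j)-f(y_j).$$
For weights $w\ge0$, let $\langle f,g\rangle_w=\sum_xw_xf(x)g(x)$ and $\|f\|_w^2=\langle f,f\rangle_w$. Finally, $t_+=\max\{t,0\}$.

## 3 Technical Tools

By a *measure* we mean a compactly supported Borel probability measure on a Euclidean space. It is *symmetric* if it is invariant under negation. Let $\delta_P(z)$ be the total variation distance between $P$ and its translate by $z$. We use the following standard facts.

- The quantity $\delta_P(z)$ is even and subadditive in $z$, and convex in $P$.
- For products, $\delta_{P\otimes P'}(z,z')\le\delta_P(z)+\delta_{P'}(z')$.
- Applying the same linear map to $P$ and $z$ does not increase $\delta_P(z)$.

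### 3.1 Rounding Through Shift Distances

We include proofs of the first two lemmas to have them in the exact form we need. The splitting argument follows [14].

**Lemma 1.** *If $\delta_P(z_t)\le1/3$ for $t=1,\dots,T$, then there are signs $\sigma_t\in\{\pm1\}$ with*
$$\operatorname{mean}(P)+\tfrac16\textstyle\sum_t\sigma_tz_t\in\operatorname{conv}\operatorname{supp}P .$$

*Proof.* We use induction on $T$, in all dimensions at once. The case $T=0$ is clear.

Let $v=z_T/2$, and let $P_\pm$ be the translates of $P$ by $\pm v$. Define a measure $Q$ in one more dimension by placing $\frac12\max(P_+,P_-)$ at height $0$ and $\frac12\min(P_+,P_-)$ at height $1$. Its mean is $(\operatorname{mean}(P),b)$, where $b=(1-\delta_P(z_T))/2\ge1/3$. Sorting pairs of numbers does not increase their $\ell_1$ distance, so $\delta_Q(z,0)\le\delta_P(z)$ for every $z$.

By induction, there are signs such that $\zeta=\operatorname{mean}(P)+\frac16\sum_{t<T}\sigma_tz_t$ satisfies $(\zeta,b)\in\operatorname{conv}\operatorname{supp}Q$. Write $(\zeta,b)$ as a convex combination of support points. For a point $(\xi,0)$, at least one of $\xi\pm v$ lies in $\operatorname{supp}P$. For a point $(\xi,1)$ both do, and these points have total weight $b$.

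Hence $\zeta+\lambda v\in\operatorname{conv}\operatorname{supp}P$ for all $\lambda$ in some closed subinterval of $[-1,1]$ of length $2b\ge2/3$. Such an interval contains $1/3$ or $-1/3$, which determines $\sigma_T$. ∎

**Lemma 2.** *In every dimension $d$ there is a symmetric measure $\Pi$ on $[-1,1]^d$ with $\delta_\Pi(z)\le2\|z\|_2$ for all $z$.*

*Proof.* Let $a(\xi)=\prod_l\cos(\pi\xi_l/2)$ on the cube and $a=0$ outside it. Give $\Pi$ the density $a^2$. The partial derivatives of $a$ are orthogonal in $L^2$, and each has norm $\pi/2$. By Cauchy–Schwarz,
$$\delta_\Pi(z)\le\|a-a(\cdot-z)\|_{L^2}\le\|\partial_za\|_{L^2}=\tfrac\pi2\|z\|_2 .\qquad∎$$

Suppose that the entries of a fractional allocation $y$ are multiples of $2^{-\ell}$, with $\ell\ge1$. For each item $x$, an even number of the integers $2^\ell y_{jx}$ are odd. Pair up the corresponding agents, forming *moves* $(x,j,j')$. Given a sign $\sigma$ for each move, add $\sigma2^{-\ell}$ to $y_{jx}$ and subtract it from $y_{j'x}$. We call this a *halving round*. It produces a fractional allocation with entries in $2^{-(\ell-1)}\mathbb Z$, and zero entries stay zero.

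**Lemma 3.** *Let $y$ be a fractional allocation. For each agent $j$, let $Q_j$ be a symmetric measure and let $z_j$ be a vector-valued function on $M$ with $\delta_{Q_j}(z_j(x))\le1/6$ for all $x$. Then some allocation respecting $y$ satisfies $e_j(z_j)\in6\operatorname{conv}\operatorname{supp}Q_j$ for every $j$.*

*Proof.* Assume first that $y$ is dyadic, and let $Q=\bigotimes_jQ_j$. Associate with the move $(x,j,j')$ the vector equal to $z_j(x)$ in block $j$, to $-z_{j'}(x)$ in block $j'$, and to zero elsewhere. Its shift distance under $Q$ is at most $1/3$.

Choose the signs in each halving round by Lemma 1. Round $\ell$ then changes $z_j(y_j)$ by an element of $6\cdot2^{-\ell}\operatorname{conv}\operatorname{supp}Q_j$. Summing over $\ell\ge1$ proves the claim.

A general $y$ is a limit of dyadic fractional allocations supported within its support. The conclusion passes to the limit, since there are finitely many allocations and the target sets are closed. ∎

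### 3.2 Controlling All Pairwise Differences

For $z\in\mathbb R^N$, let $\nabla z=(z_i-z_j)_{i,j}\in\mathbb R^{N\times N}$. The next lemma controls all $n^2$ differences using total weight only $O(n)$.

**Lemma 4.** *For every metric $d$ on $N$ there are a symmetric measure $P$ on $\mathbb R^{N\times N}$ and numbers $\lambda_{ab}\ge0$, for $a\neq b$, with $\sum\lambda_{ab}\le400n$, such that:*

1. *$|\xi_{ij}|\le8d(i,j)$ for all $\xi\in\operatorname{supp}P$ and all $i,j$;*
2. *$\delta_P(\nabla z)\le2\big(\sum_{a\ne b}\lambda_{ab}(z_a-z_b)^2/d(a,b)^2\big)^{1/2}$ for all $z$.*

*Proof.* We build sets $N=N_0\supseteq N_1\supseteq\cdots$ and a weighted multigraph on $N$. If $|N_t|\le200$, join all pairs in $N_t$ and stop.

Otherwise, for $i\in N_t$, let $U(i)$ consist of $200$ points of $N_t$ nearest to $i$, including $i$. Let $R(i)$ be their largest distance from $i$. Scan $N_t$ in nondecreasing order of $R$, and put $i$ into $N_{t+1}$ if $U(i)$ is disjoint from the sets $U(l)$ of the points already chosen. Then $|N_{t+1}|\le|N_t|/200$, and every $i\in N_t$ has some $\pi(i)\in N_{t+1}$ with $d(i,\pi(i))\le2R(i)$. Join $i$ to $\pi(i)$ and to all points of $U(i)$, omitting loops.

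Give the edges created at stage $t$ the weight $\lambda_e=100^t$. There are at most $200n/200^t$ of them, so the total weight is at most $400n$.

We route a pair $i,j\in N_t$ as follows. If they are equal, use the empty path. If a stage-$t$ edge joins them, use that edge. Otherwise $d(i,j)\ge\max\{R(i),R(j)\}$. In this case, go from $i$ to $\pi(i)$, recursively to $\pi(j)$, and then to $j$. The two outer steps have total length at most $4d(i,j)$, and $d(\pi(i),\pi(j))\le5d(i,j)$. The path for any pair $i,j\in N$ therefore satisfies
$$\sum_{e\text{ on the path}}\frac{d(e)}{\sqrt{\lambda_e}}\le\sum_{t\ge0}\frac{4\cdot5^t\,d(i,j)}{10^t}=8d(i,j).$$

Orient the edges. Take the measure of Lemma 2 with one coordinate per edge, and stretch coordinate $e$ by $d(e)/\sqrt{\lambda_e}$. Let $P$ be its image under the linear map that takes signed sums along the chosen paths. The displayed inequality gives (1). The same map sends $(z_a-z_b)_{e=(a,b)}$ to $\nabla z$, so Lemma 2 gives (2), once we add up the weights of parallel edges. ∎

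By subadditivity and (2), the function $z\mapsto\delta_P(\nabla z)$ is Lipschitz.

## 4 An $O(1+\varepsilon\sqrt n)$ Upper Bound

**Theorem 1.** *Every $\varepsilon$-weak instance with $n$ agents has an EF-$O(1+\varepsilon\sqrt n)$ allocation. Values may have either sign, and the implied constant is absolute.*

For $\varepsilon>1/2$ this follows from the $O(\sqrt n)$ bound of [6], or from Theorem 4 below. Assume $\varepsilon\le1/2$, and put
$$s=\max\{1,\varepsilon\sqrt n\},\qquad\beta=n/s\ge1.$$
Let $H$ be a positive integer of order $s$, to be fixed in Section 4.3. No constant before then depends on $H$.

We first set aside some goods. Run $H$ rounds of round robin, in which agent $i$ takes a remaining item maximizing $u_i$ if that value is positive, and passes otherwise. Let $G_i$ be the set she takes. For the rest of this section, $M$ denotes the remaining items and $m=|M|$.

Let $\theta_i=\max(\{0\}\cup\{u_i(x):x\in M\})$. If $\theta_i>0$, then agent $i$ never passed. In all cases,
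$$v_{ij}(G_i)\ge H\theta_i/2. \tag{1}$$
If every $u_i$ vanishes on $M$, allocate $M$ arbitrarily; deleting $G_j$ then removes all envy toward $j$. Otherwise, let $\eta$ and $\bar\eta$ be the smallest and largest nonzero values of $|u_i(x)|$ over $i\in N$ and $x\in M$.

### 4.1 A Fractional Market

The market has a scale $\alpha_i>0$ and a clipping level $\gamma_i\in[\max\{\theta_i,\eta\},\,2\bar\eta]$ for each agent, and a weight $w_x>0$ for each item. Agent $i$ bids
$$q_i(x)=\alpha_i\max\{u_i(x)/\gamma_i,\,-1\}\in[-\alpha_i,\alpha_i].$$
The *price* $p(x)$ is the unique real number with $w_x\sum_i(q_i(x)-p(x))_+=1$. Define
$$r_i=\max\{q_i,p\},\qquad y_{ix}=w_x\big(r_i(x)-p(x)\big),\qquad B_i=\sum_xw_x\big(r_i(x)^2-p(x)_+^2\big).$$
Then $y$ is a fractional allocation. The quantity $B_i$ plays the role of a budget, and each of its summands is nonnegative. We also use
$$f_i=\max\{q_i,\min\{p,0\}\},\qquad\psi_i=\min\{1,(-2u_i/\gamma_i-1)_+\}.$$
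The function $\psi_i$ marks large chores: it equals $1$ where $u_i\le-\gamma_i$, and $0$ where $u_i\ge-\gamma_i/2$.

All these quantities are continuous in the parameters. The definitions give $|f_i|\le\alpha_i$ and
$$y_{ix}-y_{jx}=w_x\big(r_i(x)-r_j(x)\big), \tag{2}$$
$$q_i\le f_i\le r_i,\quad\text{with equality throughout where } y_{ix}>0, \tag{3}$$
$$\|f_i\|_w^2=B_i+\sum_xw_x\min\{q_i(x)_+,\,p(x)_+\}^2. \tag{4}$$

Group the items by price: $M_0=\{p\le1\}$, and $M_k=\{2^{k-1}<p\le2^k\}$ for $k\ge1$. Write $r(x)=(r_i(x))_{i\in N}$.

**Lemma 5.** *There are parameters $\alpha,\gamma,w$, an integer $L$ with $M=M_0\cup\dots\cup M_L$, weights $w^0,\dots,w^L\ge0$ with $\sum_kw^k\le w$, and symmetric measures $P_0,\dots,P_L$ on $\mathbb R^{N\times N}$ such that the following hold for all $i$ and $k$.*

- *(a) We have $\alpha_i\ge1/2$, $B_i\le\beta$, and $\|f_i\|_w^2\le11\beta\alpha_i$.*
- *(b) Either $B_i=\beta$, or agent $i$ is* satiated: *$u_i\le0$ on $M$, and $u_i(x)=0$ whenever $y_{ix}>0$.*
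- *(c) We have $\psi_i(y_i)\le H$, with equality unless $\gamma_i=\max\{\theta_i,\eta\}$.*
- *(d) For $x\in M_k$, we have $\delta_{P_k}(\nabla r(x))\le1/12$. On $\operatorname{supp}P_k$ we have $|\xi_{ij}|\le16d_k(i,j)$ for $j\neq i$, where*
$$d_k(i,j)=1+1000\sqrt{2^ks}\,\|r_i-r_j\|_{w^k}.$$

*Proof.* Let $Z=mn\beta$ and $\bar\alpha=4Z\bar\eta/\eta$, and choose $L$ with $2^L\ge\bar\alpha$. Let $\Omega$ be the compact convex set of tuples $\omega=(\alpha,\gamma,\nu^0,\dots,\nu^L)$ in which $\alpha_i\in[1/2,\bar\alpha]$, each $\gamma_i$ lies in its interval, and each $\nu^k\in\mathbb R^M_{\ge0}$ has total mass at most $1$. Set
$$w^k=\beta2^{-k}\nu^k,\qquad w_x=\frac1{mn}+\sum_kw^k_x .$$
Then $\sum_xw_x\le3\beta$, and all prices are below $2^L$. Moreover, $d_k(i,j)=1+1000\sqrt n\,\|r_i-r_j\|_{\nu^k}$ for $i\neq j$. With $d_k(i,i)=0$, this is a metric. Put
$$z^k(x)=\min\{1,(2-2^{-k}p(x))_+\}\,\nabla r(x).$$
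This vector equals $\nabla r(x)$ if $p(x)\le2^k$, and vanishes if $p(x)\ge2^{k+1}$.

**Step 1: a continuous choice of measures.** Fix $k$ and a point of $\Omega$, and apply Lemma 4 to $d_k$ at that point. By Cauchy–Schwarz, the resulting measure $P$ satisfies
$$\sum_x\nu^k_x\,\delta_P(z^k(x))\le2\Big(\sum_{a\neq b}\lambda_{ab}\frac{\|r_a-r_b\|_{\nu^k}^2}{d_k(a,b)^2}\Big)^{1/2}\le\frac1{25}.$$
Keep $P$ fixed and vary $\omega$. On a neighborhood of the chosen point, the left side stays below $1/12$, and $\operatorname{supp}P$ stays within $\{|\xi_{ij}|\le16d_k(i,j)\}$.

Cover $\Omega$ by finitely many such neighborhoods, with measures $P^{(a)}$, and take a subordinate continuous partition of unity $(\pi_a)$. Define
$$P_k=\sum_a\pi_a(\omega)P^{(a)},\qquad\varphi^k_x(\omega)=\sum_a\pi_a(\omega)\,\delta_{P^{(a)}}(z^k(x)).$$
The functions $\varphi^k_x$ are continuous. At every $\omega$, the support bound in (d) holds, and
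$$\delta_{P_k}(z^k(x))\le\varphi^k_x,\qquad\sum_x\nu^k_x\varphi^k_x\le\tfrac1{12}. \tag{5}$$

**Step 2: the fixed point.** Let $F(\omega)$ have the component $\beta-B_i$ in coordinate $\alpha_i$, the component $\psi_i(y_i)-H$ in coordinate $\gamma_i$, and the component $\varphi^k_x-1/12$ in coordinate $\nu^k_x$. By Brouwer's theorem, some $\omega$ equals the Euclidean projection of $\omega+F(\omega)$ onto $\Omega$. This $\omega$ maximizes the linear function $\langle F(\omega),\cdot\rangle$ over $\Omega$, and hence over each factor separately.

If $\max_x\varphi^k_x>1/12$, then $\nu^k$ is a probability vector supported on the maximizers, contradicting (5). This proves (d). Also, $\nu^k_x=0$ whenever $\varphi^k_x=0$, so
$$w^k_x>0\ \Longrightarrow\ p(x)<2^{k+1}. \tag{6}$$

If $\gamma_i=2\bar\eta$, then $\psi_i=0$ and the corresponding component of $F$ is negative, which is impossible at the right endpoint. So this component is nonpositive, and it is zero unless $\gamma_i$ is the left endpoint. This proves (c).

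If $\alpha_i=1/2$, then (4) gives $B_i\le3\beta/4$, which is impossible at the left endpoint. Hence $B_i\le\beta$ for all $i$, with equality unless $\alpha_i=\bar\alpha$.

**Step 3: bounds on the bids.** Suppose that $p(x)>0$. A highest bidder $l$ has $y_{lx}\ge1/n$, so
$$\beta\ge B_l\ge y_{lx}\big(q_l(x)+p(x)\big)\ge q_l(x)/n.$$
Thus $p(x)$ and all bids on $x$ are at most $n\beta$. If instead $p(x)\le0$, then $r_l(x)^2/(mn)\le B_l\le\beta$ for every $l$.

In both cases, every $l$ has $q_l(x)\le Z$, and $q_l(x)\ge-Z$ when $y_{lx}>0$. If $\alpha_i=\bar\alpha$, then every nonzero bid of $i$ has absolute value at least $2Z$, so $i$ is satiated. This proves (b).

Finally, (4), (6) and $p\le n\beta$ give
$$\|f_i\|_w^2\le\beta+\frac1n\cdot\alpha_i\cdot n\beta+\sum_k\beta2^{-k}\min\{\alpha_i,2^{k+1}\}^2\le\beta+\beta\alpha_i+8\beta\alpha_i .$$
Since $\alpha_i\ge1/2$, this proves (a). ∎

### 4.2 Rounding the Market

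Fix the market given by Lemma 5. Let $g_{ij}=\rho_{ij}f_i$, so that $|g_{ij}-f_i|\le\varepsilon|f_i|$. Let $K=360$.

**Lemma 6.** *There are an absolute constant $C_0$ and an allocation $A$ of $M$ respecting $y$ such that $|\psi_i(A_i)-\psi_i(y_i)|\le K$ for every $i$, and*
$$g_{ij}(A_j)-g_{ij}(A_i)\le C_0\,s\,\alpha_i\qquad\text{whenever } B_i=\beta\text{ and } j\ne i .$$

*Proof.* **Step 1: the rounding.** For each agent $j$, list the items by nonincreasing price. Cut the list into consecutive *buckets*, closing a bucket as soon as its $y_j$-mass reaches $1$. Every bucket has mass less than $2$, and all but the last have mass at least $1$. Assign to $j$ five families of test functions:

1. $(g_{ab}-f_a)/(2s\alpha_a)$, for the ordered pairs $a\ne b$ with $j\in\{a,b\}$;
2. the *bands* $2^{-b}q_j\mathbf 1[2^{b-1}<|q_j|\le2^b]$, for $b\in\mathbb Z$, omitting those that vanish;
3. the restriction of each band to each $M_k$;
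4. the indicators of her buckets;
5. the function $\psi_j$.

At any item, the squares of the tests in each family sum to at most $1$. For the first family, this follows from $\varepsilon/s\le1/\sqrt n$.

Let $Q_j=P_0\otimes\dots\otimes P_L\otimes\Pi$, where $\Pi$ is the measure of Lemma 2 with one coordinate per test. For $x\in M_k$, let $z_j(x)$ equal $\nabla r(x)$ in the $P_k$ block, the vector of test values divided by $60$ in the $\Pi$ block, and zero elsewhere. Then
$$\delta_{Q_j}(z_j(x))\le\tfrac1{12}+\tfrac{2\sqrt5}{60}\le\tfrac16 .$$
Lemma 3 gives an allocation respecting $y$ with
$$|e_j(t)|\le K\ \text{ for every test } t\text{ of } j,\qquad\big|e_j\big((r_i-r_j)\mathbf 1_{M_k}\big)\big|\le96\,d_k(i,j). \tag{7}$$
This includes the claim about $\psi_j$.

For $x\in M_k$, Lemma 5(d) shows that $\operatorname{supp}P_k$ meets its translate by $\nabla r(x)$. Hence
$$|r_i(x)-r_j(x)|\le32\,d_k(i,j)\qquad(x\in M_k). \tag{8}$$

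Now fix $i$ with $B_i=\beta$ and $j\neq i$, and put $D=\|r_i-r_j\|_w$. Let $\kappa$ be the least integer with $2^\kappa\ge(K+2)\alpha_i$. Split $M$ into $E=\{p>2^\kappa\}$ and $C=M\setminus E$. Below, sums over $k$ range over $0\le k\le\min\{\kappa,L\}$. Since $2^\kappa=O(\alpha_i)$ and $\sum_kw^k\le w$, Cauchy–Schwarz gives
$$\sum_kd_k(i,j)=O\big(\alpha_i+\sqrt{s\alpha_i}\,D\big). \tag{9}$$

**Step 2: expensive items.** The set $E$ is an initial segment of the list, so it meets at most $\mathbf 1_E(y_j)+1$ buckets of $j$. Each bucket contains at most $K+2$ items of $A_j$. On $E$ we have $f_i\le\alpha_i$ and $r_i\ge(K+2)\alpha_i$. Therefore
$$f_i(A_j\cap E)\le(r_i\mathbf 1_E)(y_j)+(K+2)\alpha_i. \tag{10}$$

**Step 3: cheap items.** The error $e_j$ depends only on items with $y_{jx}>0$, so we restrict to these items throughout this step. On them, $r_j=q_j>p$. With $T=2^{\kappa+1}$, we have
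$$r_j\mathbf 1_C=q_j\mathbf 1[|q_j|\le T]-q_j\mathbf 1[|q_j|\le T]\mathbf 1_{M_{\kappa+1}}+\sum_kq_j\mathbf 1[|q_j|>T]\mathbf 1_{M_k}.$$
Summing over bands shows that each of the first two terms has error at most $2KT=O(\alpha_i)$.

On an item contributing to the $k$-th summand, $|r_i|\le2^\kappa<|q_j|/2$. By (8), it follows that $|q_j|\le2|r_j-r_i|\le64d_k(i,j)$. That summand thus involves only bands with $2^b\le128d_k(i,j)$, and its error is $O(d_k(i,j))$.

Since $r_i\mathbf 1_C=r_j\mathbf 1_C+\sum_k(r_i-r_j)\mathbf 1_{M_k}$, the bounds (7) and (9) give
$$|e_j(r_i\mathbf 1_C)|=O\big(\alpha_i+\sqrt{s\alpha_i}\,D\big).$$
Combining this with $f_i\le r_i$ and (10), we obtain
$$f_i(A_j)\le r_i(y_j)+O\big(\alpha_i+\sqrt{s\alpha_i}\,D\big). \tag{11}$$
For agent $i$'s own bundle, (3) and her band tests give
$$f_i(A_i)\ge r_i(y_i)-O(\alpha_i). \tag{12}$$

**Step 4: the margin.** Since $B_j\le\beta=B_i$, we have $\|r_j\|_w\le\|r_i\|_w$. By (2),
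$$r_i(y_i)-r_i(y_j)=\langle r_i,r_i-r_j\rangle_w\ge D^2/2. \tag{13}$$
Let $h=g_{ij}-f_i$. By (2), Lemma 5(a), and $\varepsilon^2\beta\le s$,
$$|h(y_j)-h(y_i)|\le\varepsilon\|f_i\|_wD\le\sqrt{11s\alpha_i}\,D .$$
The first family of tests gives $|e_i(h)|,|e_j(h)|\le2Ks\alpha_i$. Together with (11)–(13), these bounds yield
$$g_{ij}(A_j)-g_{ij}(A_i)\le-\frac{D^2}2+O\big(\sqrt{s\alpha_i}\,D+s\alpha_i\big).$$
Maximizing over $D$ bounds the right side by $O(s\alpha_i)$. ∎

### 4.3 From Bounded Envy to Deleted Items

*Proof of Theorem 1.* Set $H=\lceil4C_0s\rceil+K$, and give agent $i$ the bundle $G_i\cup A_i$. Fix $i\ne j$ and delete $G_j$, which has at most $H$ items. If $i$ is satiated, then $v_{ij}(A_j)\le0=v_{ij}(A_i)$, so no envy remains. Assume therefore that $B_i=\beta$.

Let $S_0=\{x\in A_i:u_i(x)\le-\gamma_i\}$ and $S_1=\{x\in A_i:u_i(x)<-\gamma_i/2\}$. Then
$$|S_0|\le\psi_i(A_i)\le|S_1|,\qquad\psi_i(A_i)\le H+K.$$
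By (3), the function $\hat v=(\gamma_i/\alpha_i)g_{ij}$ satisfies $\hat v\ge v_{ij}$ on $M$, with equality on $A_i\setminus S_0$. Also $\hat v\le-\gamma_i/4$ on $S_1$, because $\rho_{ij}\ge1/2$. For any $S$ with $S_0\subseteq S\subseteq S_1$, Lemma 6 gives
$$v_{ij}(A_j)-v_{ij}(A_i\setminus S)\le\big(C_0s-|S|/4\big)\gamma_i. \tag{14}$$

*Case 1: $\gamma_i>\max\{\theta_i,\eta\}$.* By Lemma 5(c), $|S_1|\ge H-K$. Choose $S$ with $H-K\le|S|\le H+K$ and delete it. The right side of (14) is then nonpositive.

*Case 2: $\gamma_i=\max\{\theta_i,\eta\}$ and $\theta_i>0$.* Here $\gamma_i=\theta_i$. Delete $S_0$. By (1), the reserve $G_i$ covers the envy $C_0s\theta_i$ allowed by (14).

*Case 3: $\gamma_i=\eta$ and $\theta_i=0$.* No item of $M$ has positive value for $i$, and $S_0$ contains every item of $A_i$ with negative value for her. Deleting $S_0$ leaves no envy.

In each case we delete at most $2H+K=O(1+\varepsilon\sqrt n)$ items. ∎

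## 5 Matching Lower Bounds

We use the construction of [17]. Let $q$ be a power of two, and take $\lfloor n/2\rfloor$ items of each of $q$ types. View the rows $h_1,\dots,h_q$ of the Sylvester–Hadamard matrix as $\pm1$-valued functions of an item's type, with $h_1\equiv1$.

**Lemma 7.** *Every allocation of these items has $|h_t(A_j)-h_t(A_1)|\ge\sqrt q/3$ for some $t$ and $j$.*

*Proof.* Let $b\in\mathbb R^q$ record the number of items of each type in $A_1$, minus $\lfloor n/2\rfloor/n$. The subtracted number lies in $[1/3,1/2]$, so $\|b\|_2^2\ge q/9$. By orthogonality,
$$\sum_t\big(h_t(A_1)-h_t(M)/n\big)^2=q\|b\|_2^2\ge q^2/9.$$
Thus $|h_t(A_1)-h_t(M)/n|\ge\sqrt q/3$ for some $t$. Since $h_t(M)/n$ is the average of the numbers $h_t(A_j)$, the claim follows. ∎

The next instance adapts the idea in [6] of routing comparisons through one distinguished agent.

**Theorem 2.** *For all $n\ge3$ and $0<\varepsilon\le1$, there is an $\varepsilon$-weak instance with $u_i\equiv1$ for every $i$ in which each EF-$c$ allocation has $c\ge\varepsilon\sqrt{n-1}/30$.*

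*Proof.* Let $q$ be the largest power of two with $2q\le n-1$. Assign the $2q$ functions $1\pm\varepsilon h_t$ to distinct agents other than agent $1$, and assign the constant function $1$ to any remaining agents other than $1$. Write $\phi_i$ for the function assigned to $i$. For $i\ne1$, set
$$v_{i1}\equiv1,\qquad v_{1i}=\phi_i,\qquad v_{ij}=\phi_i\quad(j\notin\{1,i\}).$$
With $u_i\equiv1$, this instance is $\varepsilon$-weak.

All values lie in $[0,2]$. In an EF-$c$ allocation, all $i,j\ne1$ therefore satisfy
$$|A_1|\le|A_j|+c,\qquad\phi_i(A_j)\le\phi_i(A_i)+2c\le\phi_i(A_1)+4c .$$
Taking $\phi_i=1\pm\varepsilon h_t$ gives $\varepsilon|h_t(A_j)-h_t(A_1)|\le5c$ for all $t$ and $j$. By Lemma 7, $c\ge\varepsilon\sqrt q/15$, and $q>(n-1)/4$. ∎

A single good already forces $c\ge1$. Theorems 1 and 2 thus establish the bound $\Theta(1+\varepsilon\sqrt n)$.

For unrestricted additive externalities, we can also say exactly when EF1 is guaranteed. It always exists for two agents [2].

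**Theorem 3.** *For every $n\ge3$, there is an instance with $n$ agents and three items that has no EF1 allocation.*

*Proof.* Index the agents modulo $n$. Each agent has own values $(-2,2,1)$ for the items $(x_1,x_2,x_3)$, and the only externalities are $V_i(i-1,x_1)=-4$. Thus
$$v_{i,i-1}=(2,2,1),\qquad v_{ij}=(-2,2,1)\quad(j\ne i-1).$$
Deleting one item reduces envy by at most $2$, so it suffices to find envy of at least $3$. Let $i,j,k$ be the owners of $x_1,x_2,x_3$, respectively.

- If $j=i$, then $i+1$ envies $i$ by at least $4-1$.
- If $j\notin\{i,i-1\}$, then $i$ envies $j$ by at least $4-1$.
- If $j=i-1$ and $k=i$, then $i+1$ holds nothing and envies $i$ by $3$.
- If $j=k=i-1$, then $i-2$ holds nothing and envies $i-1$ by $3$.
- If $j=i-1$ and $k\notin\{i,i-1\}$, then $i$ envies $k$ by $3$. ∎

## 6 An Ex-Ante Truthful Mechanism

We now allow arbitrary additive externalities. Let $\Delta$ be the maximum, over agents $l$ and items $x$, of the number of ordered pairs $(i,j)$ with $l\in\{i,j\}$ and $v_{ij}(x)\ne0$. We always have $\Delta\le2(n-1)$.

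We use Theorem 1.1 of Guo, Fang and Lu [12]: *given vectors of Euclidean norm at most $1$, a deterministic algorithm finds signs whose signed sum has $\ell_\infty$ norm at most $8272$, in polynomial time on a unit-cost real RAM.*

**Theorem 4.** *There is a randomized polynomial-time mechanism, in the same model, that gives each item to each agent with probability exactly $1/n$ and always outputs an EF-$O(\sqrt\Delta)$ allocation. In particular, it is truthful in expectation, envy-free ex ante, and EF-$O(\sqrt n)$ ex post.*

*Proof.* We may assume $\Delta\ge1$. Let $T=\lceil16545\sqrt\Delta\rceil$.

**Step 1: test functions.** This step is a variant of [6, Lemma 1]. For each nonzero $v=v_{ij}$, let $S$ consist of $4Tn$ items with the largest nonzero values of $|v|$, or of all items with $v\neq0$ if there are fewer. Split $S$ into $S^+$ and $S^-$ by sign, and let $a=\min_S|v|$. The tests of the pair $(i,j)$ are $\mathbf 1_{S^+}$, $\mathbf 1_{S^-}$ and $v\mathbf 1_{M\setminus S}/a$. They take values in $[-1,1]$. At most one is nonzero at any item $x$, and only if $v(x)\neq0$.

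Suppose that each test $t$ satisfies $|t(A_l)-t(M)/n|\le T$ for $l\in\{i,j\}$. Delete $(A_j\cap S^+)\cup(A_i\cap S^-)$, which has at most $6T$ items. If $S$ contains every item of nonzero value, no envy remains. Otherwise, the surviving items of $S$ favor $i$ by at least $a(4T-2T)$, while the items outside $S$ favor $j$ by at most $2Ta$. Again no envy remains.

**Step 2: unbiased rounding.** Use a separate block of coordinates for each agent. In the block of $l$, let $z_l(x)$ list the values at $x$ of the tests of all pairs containing $l$, divided by $\sqrt\Delta$. Then $\|z_l(x)\|_2\le1$.

Let $L$ be least with $2^L\ge mn$, and write $2^L=nb+b'$ with $0\le b'<n$. Choose a uniformly random cyclic interval of $b'$ agents. Give these agents the share $(b+1)2^{-L}$ of each item, and give the others $b2^{-L}$. Every share has expectation $1/n$. Every coordinate of $\sum_x(y_{lx}-1/n)z_l(x)$ is at most $1$ in absolute value.

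Now perform the halving rounds $\ell=L,\dots,1$. In each round, apply the cited algorithm to the vectors $(z_l(x)-z_{l'}(x))/2$ of the moves, and multiply all the resulting signs by one fair random sign. The shares form a martingale, so the final assignment probabilities are exactly $1/n$.

Round $\ell$ changes each coordinate by at most $2\cdot8272\cdot2^{-\ell}$. Every test therefore has final error at most $T$, and the allocation is EF-$6T$.

**Step 3: incentives.** Whatever the agents report, the expected utility of $i$ is $\frac1n\sum_{x,j}V_i(j,x)$. This is also her expected utility after any fixed swap of bundles. ∎

The truthful mechanism of [6] instead computes a *consensus* partition, one that remains EF-$c$ under every assignment of bundles to agents. Its bound $c=O(n)$ is optimal for that approach.

**Proposition 1.** *For every $n\ge2$, there is a binary instance with no chores in which each consensus partition has $c\ge(n-1)/13$.*

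*Proof.* Let $q$ be the largest power of two with $q\le n(n-1)$, and use the items of Lemma 7. Assign the valuations $(1+h_t)/2$ to $q$ distinct ordered pairs, and assign zero to the other pairs.

Any two bundles can be given to any ordered pair. Each of these valuations therefore differs by at most $c$ between any two bundles. Since $h_1\equiv1$, the same holds for cardinality, so each $h_t$ differs by at most $3c$. Lemma 7 gives $c\ge\sqrt q/9\ge(n-1)/13$. ∎

## 7 Conclusions

The optimal relaxation of envy-freeness grows linearly with the strength of the externalities: it is $\Theta(1+\varepsilon\sqrt n)$ for $0\le\varepsilon\le1$. In the unrestricted model, truthfulness in expectation costs only a constant factor, and EF1 is guaranteed only for at most two agents. Three questions remain open.

- *Computation.* Can the allocation of Theorem 1 be found in polynomial time? Our proof uses Brouwer's theorem and a nonconstructive signing lemma.
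- *Incentives under weak externalities.* Can a mechanism that is truthful in expectation attain $O(1+\varepsilon\sqrt n)$?
- *Small instances without chores.* Theorem 3 uses a chore and nonbinary values. What is the least number of agents for which EF1 fails when either feature is excluded?
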